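\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Compressible flows with measure vorticity]{Compressible viscous flows with a measure as initial vorticity: global solutions and instantaneous cavitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global solutions to the barotropic compressible Navier-Stokes equations on the two-dimensional torus, starting from a constant density and an arbitrary finite measure as vorticity. The volume viscosity has to exceed a threshold which depends on that measure only through its total variation. Point vortices of any strength are allowed, so the initial energy may be infinite. We also show that, for large volume viscosity, a point vortex destroys the lower bound on the density at once, and we quantify this by an explicit exponent.
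\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the barotropic Navier-Stokes system on $\T^2=\R^2/\Z^2$:
\begin{equation}\label{CNS}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\[3pt]
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-(\lambda+\mu)\nabla\dv u+\nabla P=0.
\end{array}\right.
\end{equation}
The pressure is $P=A\rho^\gamma$ with $A>0$ and $\gamma\geq1$. The viscosities are constants with $\mu>0$ and $\nu:=\lambda+2\mu>0$. The fluid is initially homogeneous, and is set in motion by a finite signed measure $\omega_0$ of total mass zero:
\begin{equation}\label{data}
\rho|_{t=0}=1,\qquad u|_{t=0}=u_0:=\nabla^\perp\Delta^{-1}\omega_0 .
\end{equation}

For incompressible fluids in the plane, measure vorticity is well understood. Global solutions were constructed by Cottet \cite{Co}, Giga, Miyakawa and Osada \cite{GMO} and Kato \cite{K}. Uniqueness was obtained by Gallay and Wayne \cite{GW} for one Dirac mass, and by Gallagher and Gallay \cite{GG} in general.

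To our knowledge, there is no counterpart for \eqref{CNS}, even locally in time. Near an atom of $\omega_0$, the field $u_0$ behaves like $x^\perp/|x|^2$. It has infinite energy, so the weak solutions of Lions \cite{L} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} are not available, nor are those of Hoff \cite{H}. It also lies outside the critical Besov spaces with third index $1$ that have been used since \cite{D}.

The closest existence results concern large volume viscosity. Danchin and Mucha \cite{DM1} obtained global solutions in that regime for any velocity in $\dot B^0_{2,1}(\R^2)$, and Chen and Zhai \cite{CZ} extended this to critical spaces based on $L_p$. On the torus, bounded densities and $H^1$ velocities were treated by Danchin and Mucha \cite{DM2} and by Lei and Xiong \cite{LX}. None of these classes contains a point vortex. Compressible vortices have otherwise been studied as large-time profiles of small smooth solutions \cite{R}, and by formal expansions \cite{CLM}.

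Our main goal is to solve \eqref{CNS}--\eqref{data} for every $\omega_0$. By a \emph{weak solution} we mean that \eqref{CNS} holds in the sense of distributions on $[0,\infty)\times\T^2$, with initial values $1$ and $u_0$ for $\rho$ and $\rho u$, and that the first equation holds in the renormalized sense. We set $\sigma=\sigma(t):=\min(t,1)$, and denote by $u_0^\eps$, $0<\eps\leq1$, the mollification of $u_0$ at scale $\eps$.

\begin{thm}\label{th:ex}
Let $M>0$. There exist $\nu_0$ and $C$, depending only on $M,\mu,A$ and $\gamma$, such that the following holds whenever $\nu\geq\nu_0$ and the total variation of $\omega_0$ is at most $M$.

The smooth solution $(\rho^\eps,u^\eps)$ of \eqref{CNS} with data $(1,u_0^\eps)$ is global. Every sequence $\eps\to0$ has a subsequence along which $u^\eps\to u$ locally uniformly in $(0,\infty)\times\T^2$, and $\rho^\eps(t)\to\rho(t)$ in $L_2$ for all $t>0$. The limit is a global weak solution of \eqref{CNS}--\eqref{data}. For all $t>0$, it satisfies
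\begin{gather*}
\sigma^{1/2}\|u\|_{L_\infty}+\sigma^{1/2}\|\nabla u\|_{L_2}+\sigma^{3/4}\|\nabla u\|_{L_4}\leq C,\qquad
\|\rho-1\|_{L_{16\gamma}}\leq1,\\
\|\rho-1\|_{L_2}\leq C\nu^{-3/4}\sigma^{1/2},\qquad \|\dv u\|_{L_2}\leq C\nu^{-1}\sigma^{-1/2},
\end{gather*}
and the energy balance holds with equality between any two positive times.
\end{thm}

The threshold involves neither the smallness of the atoms nor their mutual distances. The density is close to $1$ in Lebesgue spaces with finite exponent, and our second result shows that it need not be so in $L_\infty$.

\begin{thm}\label{th:cav}
Let $(\rho,u)$ be any solution given by Theorem \ref{th:ex}. There are $c,C>0$, depending only on $M,\mu,A$ and $\gamma$, with the following properties.
\begin{enumerate}
\item If $0<q\leq c\nu$, then $\rho(t)^{-q}$ is integrable for all $t>0$.
\item Assume that $\omega_0(\{z\})=\alpha\neq0$, and let $\beta>0$. If $\nu$ is large enough in terms of $\omega_0,z,\beta,M,\mu,A$ and $\gamma$, then for all $t>0$,
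$$
\int_{B(z,C\sqrt t)}\rho(t,x)^{-q}\,dx=+\infty\quad\text{as soon as}\quad
q\geq(1+\beta)\,\frac{16\pi^2}{\log2}\,\frac{\mu\nu}{\alpha^2}\cdot
$$
In particular, the essential infimum of $\rho(t)$ is zero for every $t>0$.
\end{enumerate}
\end{thm}

The reason is that the pressure deficit at the center of a viscous vortex is of order $\alpha^2/(\mu t)$. The volume viscosity turns it into an expansion rate of order $\alpha^2/(\mu\nu t)$, which is not integrable at $t=0$. By contrast, vacuum does not form in dimension one \cite{HS}, nor for the solutions of \cite{DM2}. The closest examples we know are the radial self-similar solutions with vacuum at the origin found by Germain and Iwabuchi \cite{GI} for the heat-conducting system.

The main difficulty in Theorem \ref{th:ex} is that the solution does not become small as $t\to0$. Each of the infinitely many intervals $[2^{-j-1},2^{-j}]$ produces a compressibility error of the same size, and these errors have to be summed. We do not linearize about an incompressible flow. Instead, we compare the vorticity with the solution of the drift-diffusion equation whose drift is the compressible velocity itself. That solution obeys the classical $L_1$ and Nash bounds, as in \cite{GMO,K}. The difference has a source in divergence form, and a gradient estimate for the adjoint equation shows that the errors made at earlier scales are damped geometrically.

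We do not prove that the solutions are unique, or that their density is bounded from above. The whole plane, nonconstant initial densities and moderate values of $\nu$ are not treated either.

Section \ref{s:not} fixes the notation and recalls the known results that we use. Both theorems are proved in Section \ref{s:proof}. The gradient estimate is established in the Appendix.

\section{Notation and basic inequalities}\label{s:not}

We write $\|\cdot\|_q$ for the $L_q$ norm, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl w=\partial_1w_2-\partial_2w_1$. Integrals with no indicated domain are over the torus. The projector on gradient fields is $\cQ$, so that on $\T^2$,
$$w=\nabla^\perp\Delta^{-1}\curl w+\cQ w+\textstyle\int w.$$
Absolute constants are denoted by $C_0$.

Let $\eta_h$, $0<h\leq1$, be a standard radial nonnegative mollifier. We have $g-\eta_h*g=k_h*\nabla g$, where $k_h=h^{-1}k(\cdot/h)$ and $k$ is compactly supported with $|k(x)|\leq C_0|x|^{-1}$. By Young's inequality,
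\begin{equation}\label{moll}
\|k_h*w\|_q\leq C_0h^{1+\frac2q-\frac2r}\|w\|_r\quad\text{if}\quad 0\leq\tfrac1r-\tfrac1q<\tfrac12 .
\end{equation}
This bound, the inhomogeneous Sobolev inequalities and the Calder\'on-Zygmund inequalities hold on the tori $\R^2/L\Z^2$ uniformly in $L\geq1$.

On $\T^2$, for $\tau>0$ and $r\leq q$, we have
\begin{equation}\label{heat}
\|\nabla^me^{\tau\Delta}g\|_q\leq C_0\tau^{-\frac m2-\frac1r+\frac1q}\|g\|_r\quad\text{if $m\geq1$ or $\textstyle\int g=0$}.
\end{equation}
Moreover, the energy estimate for the heat equation gives
\begin{equation}\label{heat2}
\Bigl\|\nu\int_{t'}^te^{\nu(t-s)\Delta}\dv G(s)\,ds\Bigr\|_2^2\leq\nu\int_{t'}^t\|G\|_2^2\,ds.
\end{equation}

For a function $g\geq0$ of time, $\langle g\rangle_t$ stands for its quadratic mean on the interval $I_t:=[t-\sigma(t)/2,t]$. If $t\leq1$ and $\langle g\rangle_s\leq s^{-b}$ for all $s\leq t$, with $b<1$, then a dyadic decomposition gives
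\begin{equation}\label{dyadic}
\int_0^t(t-s)^{-m}g(s)\,ds\leq C_{b,m}\,t^{1-m-b}\qquad\text{for }0\leq m<1/2.
\end{equation}

Smooth data with positive density generate a unique smooth solution of \eqref{CNS}, with positive density, on a maximal interval $[0,T_\star)$. By the classical local theory (see \cite{S}), $T_\star<\infty$ implies that $\|\rho\|_{W^{1,4}}+\|1/\rho\|_\infty+\|u\|_{H^2}$ is unbounded on $[0,T_\star)$.

For Theorem \ref{th:cav}, we need the following result of \cite{GW}, which is also a special case of \cite[Theorem 1.1]{GG}.

\begin{lem}\label{l:oseen}
Let $w\in\mathcal C((0,\infty);L_1\cap L_\infty(\R^2))$ be a mild solution of $w_s+\dv(vw)=\Delta w$, where $v$ is obtained from $w$ by the Biot-Savart law. If $\|w(s)\|_1$ is bounded and $w(s)\rightharpoonup\alpha\delta_0$ as $s\to0$, then $v$ is the Oseen vortex
\begin{equation}\label{oseen}
v(s,x)=\frac\alpha{2\pi}\frac{x^\perp}{|x|^2}\bigl(1-e^{-|x|^2/4s}\bigr).
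\end{equation}
\end{lem}

\section{Proof of the two theorems}\label{s:proof}

Replacing $(\rho,u)$ by $(\rho,u/\mu)(t/\mu,x)$, we may take $\mu=1$. This changes $\nu,\omega_0,A$ into $\nu/\mu,\omega_0/\mu,A/\mu^2$. Until Step 6, $(\rho,u)$ is the smooth solution with data $(1,u_0^\eps)$. Note that $\int\rho=1$, $\int\rho u=0$ and $\|\curl u_0^\eps\|_1\leq M$.

A dot denotes the material derivative $\partial_t+u\cdot\nabla$. We set
\begin{gather*}
a:=\rho-1,\qquad p:=P-A,\qquad\omega:=\curl u,\qquad\theta:=\dv u,\\
F:=\nu\theta-p,\qquad \Gamma:=\partial_iu_j\,\partial_ju_i,\qquad f:=a\dot u .
\end{gather*}
Then
\begin{equation}\label{basic}
\rho\dot u=\nabla F+\nabla^\perp\omega,\quad \dot F=\nu\dot\theta+\gamma P\theta,\quad
\curl\dot u=\dot\omega+\omega\theta,\quad\dv\dot u=\dot\theta+\Gamma.
\end{equation}
Apply $\curl$, $\cQ$ and $\nu\dv$ to the identity $\dot u=\nabla F+\nabla^\perp\omega-f$. Using $-p_t=\dv(pu)+(\gamma P-p)\theta$ in the last case, we get
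\begin{align}
\omega_t+\dv(u\omega)-\Delta\omega&=-\curl f,\label{eq:om}\\
(\cQ u)_t-\nu\Delta\cQ u&=-\cQ(u\cdot\nabla u+f)-\nabla p,\label{eq:Q}\\
F_t-\nu\Delta F&=-\nu\dv\dv(u\otimes u)+\nu\dv G+H,\label{eq:F}
\end{align}
where $G:=\theta u-f+pu/\nu$ and $H:=(\gamma P-p)\theta$. Both $\cQ u$ and $F$ vanish at $t=0$.

Put $R:=16\gamma$ and $N:=\sigma^{1/6}\|u\|_3+\sigma^{1/2}\|\nabla u\|_2$. We claim that, for suitable $K,K'$ depending only on $M$ and for large $\nu$, we have on $(0,T_\star)$
\begin{equation}\label{boot}
N\leq K,\qquad\sigma^{1/2}\|F\|_2\leq K',\qquad\sigma^{-1/2}\|a\|_2\leq\nu^{-3/4},\qquad\sigma^{-1/R}\|a\|_R\leq1.
\end{equation}
The left-hand sides are continuous in time and tend to $0$ as $t\to0$. Hence it is enough to assume \eqref{boot} on some interval $(0,T]$, and to improve each bound by a factor $2$ there. Below, $C$ may depend on $K,K',M,A$ and $\gamma$, but never on $\nu,\eps$ or $T$. The value of $\nu$ is chosen last.

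Since $|p|\leq C(|a|+|a|^\gamma)$, H\"older's inequality and \eqref{boot} give
\begin{equation}\label{pres}
\|a\|_q\leq\sigma^{1/q},\quad\|p\|_q\leq C\sigma^{1/q}\quad(2\leq q\leq16),\qquad\|p\|_1\leq C\nu^{-3/4}.
\end{equation}

\subsubsection*{Step 1. Regularity at the parabolic scale}

We prove that for $t\leq T$,
\begin{gather}
\sigma^{1/2}\bigl(\|u\|_\infty+\nu\|\theta\|_2\bigr)+\sigma^{3/4}\bigl(\|\nabla u\|_4+\nu\|\theta\|_4\bigr)+\sigma\|\sqrt\rho\,\dot u\|_2\leq C,\label{r1}\\
\sigma\langle\|\dot u\|_2\rangle_t+\sigma^{3/2}\langle\|\nabla\dot u\|_2\rangle_t+\sigma^{5/4}\langle\|\nabla F\|_4+\|\nabla\omega\|_4\rangle_t\leq C,\label{r2}\\
\langle\|F\|_q\rangle_t\leq C\sigma^{1/q-1}\qquad(2\leq q\leq\infty),\label{r3}\\
\langle\|f\|_q\rangle_t\leq C\nu^{-3/5}\sigma^{1/q-3/2}\qquad(1\leq q\leq2),\label{r4}\\
\|\omega-\eta_{h\sqrt\sigma}*\omega\|_2\leq Ch^{3/4}\sigma^{-1/2}\qquad(0<h\leq1).\label{r5}
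\end{gather}
We use the two energy estimates of Hoff \cite{H}, keeping track of $\nu$ as in \cite{DM2,LX}, but with no pointwise bound on $\rho$.

If $t\leq1$, replace $\rho,u$ by $\rho(ts,\sqrt t\,x)$ and $\sqrt t\,u(ts,\sqrt t\,x)$. This gives a solution on the torus of side $t^{-1/2}$, with $A$ replaced by $At\leq A$. If $t>1$, translate time. In both cases we are reduced to $t=1$, and on the time interval $[1/4,1]$ we have
$$
\|u\|_3+\|\nabla u\|_2+\|F\|_2+\|p\|_2+\|p\|_4\leq C,\qquad\|a\|_2\leq\nu^{-3/4},\qquad\|a\|_{16}\leq1 .
$$

Let $Y:=\|\sqrt\rho\,\dot u\|_2$. Since $\|\sqrt\rho-1\|_8\leq\|a\|_8\leq1$, the field $\rho\dot u$ has norm at most $2Y$ in $L_2+L_{8/5}$. By \eqref{basic}, $\nabla F$ and $\nabla\omega$ have norm at most $CY$ in that space. Thus \eqref{moll} gives
\begin{equation}\label{split}
\|F\|_4+\|\omega\|_4\leq C\bigl(h^{-1/2}+h^{1/4}Y\bigr),\qquad\|\omega-\eta_h*\omega\|_2\leq Ch^{3/4}Y.
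\end{equation}
Taking $h=(1+Y)^{-4/3}$ and using $\nu\theta=F+p$, we obtain
\begin{equation}\label{L4}
\|F\|_4+\|\nabla u\|_4\leq C(1+Y)^{2/3}.
\end{equation}
Testing the momentum equation by $\dot u$ and using \eqref{basic}, we find
$$
\frac12\frac d{dt}\Bigl(\|\omega\|_2^2+\frac1\nu\|F\|_2^2\Bigr)+Y^2
=\int\Bigl(-\frac{\omega^2}2+\frac{F^2}{2\nu}+\frac{\gamma PF}\nu\Bigr)\theta-\int F\Gamma .
$$
By \eqref{L4}, the right-hand side is at most $C(1+Y)^{4/3}$. Hence $\int_{1/4}^1Y^2\,ds\leq C$.

Next, write $\rho\dot u_j=\partial_kS_{jk}$ with $S_{11}=S_{22}=F$ and $S_{21}=-S_{12}=\omega$. Applying $\partial_t+\dv(u\,\cdot)$ to this equation gives
$$
\rho(\partial_t+u\cdot\nabla)\dot u_j=\partial_k\bigl(\dot S_{jk}+\theta S_{jk}\bigr)-\partial_l\bigl(S_{jk}\partial_ku_l\bigr).
$$
We test by $\dot u_j$ and obtain
$$
\frac12\frac d{dt}Y^2+\|\curl\dot u\|_2^2=-\int(\dot F+F\theta)\dv\dot u+\int S_{jk}\,\partial_ku_l\,\partial_l\dot u_j .
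$$
According to \eqref{basic},
$$
\int\dot F\dv\dot u=\nu\|\dot\theta\|_2^2+\gamma\int P\theta\dot\theta+\frac d{dt}\int F\Gamma-\int F(\dot\Gamma+\Gamma\theta).
$$
We also have $|\dot\Gamma|\leq C_0(|\nabla u||\nabla\dot u|+|\nabla u|^3)$ and
$$\|\nabla\dot u\|_2^2\leq\|\curl\dot u\|_2^2+2\|\dot\theta\|_2^2+2\|\Gamma\|_2^2.$$
Therefore, for $\nu\geq1$, Young's inequality and \eqref{L4} give
$$
\frac d{dt}\Bigl(\frac{Y^2}2+\int F\Gamma\Bigr)+\frac1{C_0}\|\nabla\dot u\|_2^2\leq C\bigl(\|F\|_4^4+\|\nabla u\|_4^4+\|P\theta\|_2^2\bigr)\leq C(1+Y)^{8/3}.
$$
As $|\int F\Gamma|\leq C(1+Y)^{4/3}$, the differentiated quantity is comparable to $1+Y^2$ once a large constant is added. Choose a time in $[1/4,1/2]$ at which $Y\leq C$, and apply Gronwall's lemma from that time with the integrable coefficient $C(1+Y^2)$. This yields
$$\sup_{[1/2,1]}Y^2+\int_{1/2}^1\|\nabla\dot u\|_2^2\,ds\leq C.$$
Now \eqref{r1} and \eqref{r5} follow from \eqref{L4}, \eqref{split} and Sobolev embedding.

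To remove the weight $\rho$, observe that
$$\|\dot u\|_2^2\leq Y^2+\|a\|_2\|\dot u\|_4^2\leq Y^2+C_0\nu^{-3/4}\|\dot u\|_{H^1}^2.$$
So $\dot u$ is bounded in $L_2(1/2,1;H^1)$ for large $\nu$. Since
$$\|\nabla F\|_4+\|\nabla\omega\|_4\leq C_0\bigl(\|\dot u\|_4+\|a\|_8\|\dot u\|_8\bigr),$$
we get \eqref{r2} and \eqref{r3}. Finally, \eqref{r4} follows from $\|f\|_1\leq\|a\|_2\|\dot u\|_2$, from $\|f\|_2\leq\|a\|_{12/5}\|\dot u\|_{12}$, and from
$$\|a\|_{12/5}\leq\|a\|_2^{17/21}\|a\|_{16}^{4/21}\leq\nu^{-3/5}.$$

\subsubsection*{Step 2. Estimates for the density up to time $t_1:=\nu^{1/10}$}

For $2\leq r\leq R$, the continuity equation gives
$$
\nu\frac d{dt}\int|a|^r=-\int\bigl((r-1)\rho+1\bigr)|a|^{r-2}a\,(F+p).
$$
We have $1\leq(r-1)\rho+1\leq r(1+|a|)$, and $ap\geq Aa^2$ because $P$ is convex. Hence
\begin{equation}\label{dens}
\nu\frac d{dt}\|a\|_r+\frac Ar\|a\|_r\leq\|F\|_r+\|F\|_\infty\|a\|_r .
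\end{equation}
Insert $\|a\|_r\leq\sigma^{1/r}$ in the right-hand side, and use \eqref{r3} and \eqref{dyadic}. This gives $\|a(t)\|_r\leq C\nu^{-1}t^{1/r}$ for $t\leq1$, and $\|a(t)\|_r\leq C\nu^{-1}t$ for $t\geq1$. In particular,
\begin{equation}\label{dens1}
\sigma^{-1/r}\|a\|_r\leq C\nu^{-9/10}\qquad\text{for }t\leq t_1 .
\end{equation}

\subsubsection*{Step 3. Estimates for the vorticity and the velocity}

Assume first that $t\leq1$. We write $\omega=\bar\omega+\zeta$, where
$$
\bar\omega_t+\dv(u\bar\omega)=\Delta\bar\omega,\qquad\bar\omega|_{t=0}=\curl u_0^\eps.
$$
The function $\bar\omega$ has mean zero and $\|\bar\omega\|_1\leq M$. Let $y:=\|\bar\omega\|_2^2$. Then $y'+2\|\nabla\bar\omega\|_2^2=-\int\theta\bar\omega^2$. Ladyzhenskaya's inequality and \eqref{r1} give, for large $\nu$,
$$y'+\|\nabla\bar\omega\|_2^2\leq C_0\|\theta\|_2^2\,y\leq y/t.$$
By Nash's inequality $y\leq C_0M\|\nabla\bar\omega\|_2$, we get $(t/y)'\geq t/(C_0M)^2$. Thus
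\begin{equation}\label{nash}
\|\bar\omega\|_1+\sqrt t\,\|\bar\omega\|_2\leq C_0M .
\end{equation}

We estimate $\zeta$ by duality. Given a smooth $\psi$, solve $\phi_s+u\cdot\nabla\phi+\Delta\phi=0$ on $[0,t]$ with $\phi(t)=\psi$. By \eqref{eq:om},
$$\int\zeta(t)\psi=\int_0^t\!\!\int f\cdot\nabla^\perp\phi\,ds.$$
Since $\|u(s)\|_\infty\leq Cs^{-1/2}$, Theorem \ref{th:drift} provides $\delta>0$, independent of $\nu$ and $\eps$, such that $\|\nabla\phi(s)\|_\infty\leq C(t/s)^{1/2-\delta}\|\nabla\psi\|_\infty$. By \eqref{r4} with $q=1$, the interval $[2^{-j-1}t,2^{-j}t]$ contributes at most $C\nu^{-3/5}2^{-j\delta}\sqrt t\,\|\nabla\psi\|_\infty$. Summing over $j\geq0$ gives
\begin{equation}\label{zeta}
\Bigl|\int\zeta(t)\psi\Bigr|\leq C\nu^{-3/5}\sqrt t\,\|\nabla\psi\|_\infty .
\end{equation}

Take $h=\nu^{-1/4}$ and $\ell=h\sqrt t$. From \eqref{zeta} we get
$$\|\eta_\ell*\zeta\|_1+\sqrt t\,\|\eta_\ell*\zeta\|_2\leq C\nu^{-3/5}h^{-2}=C\nu^{-1/10}.$$
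Combining this with \eqref{nash}, \eqref{r5} and \eqref{r1}, we obtain
$$
\|\eta_\ell*\omega\|_1+\sqrt t\,\|\nabla u\|_2\leq C_0M+C\nu^{-1/10}.
$$
It remains to bound the three parts of $u$ in $L_3$. For $v:=\nabla^\perp\Delta^{-1}\omega$, Sobolev embedding, \eqref{moll} and interpolation between $L_1$ and $L_2$ give
$$
\|v\|_3\leq C_0\|\eta_\ell*\omega\|_{6/5}+C_0\ell^{2/3}\|\omega\|_2\leq\bigl(C_0M+C\nu^{-1/10}\bigr)t^{-1/6}.
$$
Next, $\langle\|u\cdot\nabla u+f\|_{4/3}\rangle_s\leq Cs^{-3/4}$. So \eqref{eq:Q}, \eqref{heat} and \eqref{dyadic} give
$$
\begin{aligned}
\|\cQ u(t)\|_3&\leq C_0\int_0^t\Bigl(\frac{\|u\cdot\nabla u+f\|_{4/3}}{(\nu(t-s))^{5/12}}+\frac{\|p\|_3}{(\nu(t-s))^{1/2}}\Bigr)ds\\
&\leq C\nu^{-5/12}t^{-1/6}.
\end{aligned}
$$
Lastly, at all times, $|\int u|=|\int au|\leq C\nu^{-3/4}$. Altogether,
\begin{equation}\label{N1}
N(t)\leq C_0M+C\nu^{-1/10}\qquad\text{for }t\leq1 .
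\end{equation}

For $t\geq1$, test \eqref{eq:om} by $\omega$. The term $|\int\theta\omega^2|\leq C_0\|\theta\|_2\|\nabla\omega\|_2^2$ can be absorbed, and Poincar\'e's inequality gives $\frac d{dt}\|\omega\|_2^2+2\|\omega\|_2^2\leq2\|f\|_2^2$. Since $N\leq C_0(\|\omega\|_2+\|\theta\|_2+|\int au|)$, we deduce that for large $\nu$,
\begin{equation}\label{N2}
N(t)\leq C_0(M+1)e^{1-t}+C\Bigl(\nu^{-1}+\|a(t)\|_2+\sup_{1\leq s\leq t}\langle\|f\|_2\rangle_s\Bigr).
\end{equation}
By \eqref{boot} and \eqref{r4}, the last term is at most $C\nu^{-3/5}$.

\subsubsection*{Step 4. Estimate for the effective flux}

Set $t_0=0$ if $t\leq1$, and $t_0=t-1/2$ otherwise. Let $N_t$ be the supremum of $N$ on $(t_0,t]$. We apply Duhamel's formula to \eqref{eq:F} on $[t_0,t]$, and bound each contribution in $L_2$.

The initial term vanishes if $t\leq1$. If $t>1$, it is at most
$$\Bigl|\int F(t_0)\Bigr|+e^{-\nu}\|F(t_0)\|_2\leq C\nu^{-3/4},$$
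because $\int F=-\int p$ and \eqref{pres} holds.

For the term containing $u\otimes u$, we split the time integral at $t':=t-\sigma(t)/\nu$. By \eqref{heat}, its norm is at most
$$
C_0\nu\int_{t_0}^{t'}\frac{\|u\|_3^2\,ds}{(\nu(t-s))^{7/6}}+C_0\nu\int_{t'}^t\frac{\|u\|_3\|\nabla u\|_2\,ds}{(\nu(t-s))^{5/6}}\leq C_0N_t^2\sigma^{-1/2}.
$$

By \eqref{pres}, \eqref{r1} and \eqref{r4}, we have $\langle\|G\|_q\rangle_s\leq C\nu^{-3/5}\sigma(s)^{1/q-3/2}$ for $q=6/5$ and $q=2$. Owing to \eqref{heat2}, the contribution of $G$ on $I_t$ is at most $C\nu^{-1/10}\sigma^{-1/2}$. When $t\leq1$, its contribution on $(0,t/2)$ is at most
$$C_0\nu(\nu t)^{-5/6}\int_0^{t/2}\|G\|_{6/5}\,ds\leq C\nu^{-13/30}t^{-1/2}.$$

Finally, $\|H\|_2\leq C(\|\theta\|_2+\|p\|_4\|\theta\|_4)\leq C\nu^{-1}\sigma^{-1/2}$, so $H$ contributes at most $C/\nu$. We have proved that
\begin{equation}\label{F1}
\sigma^{1/2}\|F(t)\|_2\leq C_0N_t^2+C\nu^{-1/10}.
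\end{equation}

\subsubsection*{Step 5. Large times and end of the continuity argument}

Choose $K$ to be a large absolute multiple of $M+1$, and then $K'$ to be a large absolute multiple of $K^2$. For large $\nu$, the estimates \eqref{N1}, \eqref{N2} and \eqref{F1} improve the first two bounds in \eqref{boot} by a factor $2$. Estimate \eqref{dens1} does the same for the last two bounds when $t\leq t_1$. It remains to control $a$ when $t>t_1$.

By \eqref{dens1} and \eqref{r2}, we have $\langle\|f\|_2\rangle_s\leq C\nu^{-9/10}$ for $1\leq s\leq t_1$. Hence \eqref{N2} gives $N(t_1)\leq C\nu^{-9/10}$. Define $e(\rho)$ by $\rho e''=P'$ and $e(1)=e'(1)=0$, so that
$$C^{-1}\min(a^2,|a|)\leq e(\rho)\leq C(a^2+|a|^R).$$
The energy $E:=\int(\frac12\rho|u|^2+e(\rho))$ satisfies
\begin{equation}\label{energy}
E'+\|\omega\|_2^2+\nu\|\theta\|_2^2=0 .
\end{equation}
Thus $E(t)\leq E(t_1)\leq C\nu^{-9/5}$ for $t\geq t_1$. On the set $\{a>1\}$, we interpolate $L_2$ between $L_1$ and $L_R$. As $R\geq16$, this gives
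$$
\|a(t)\|_2^2\leq CE+CE^{1-\frac1{R-1}}\leq C\nu^{-42/25}\leq\tfrac14\nu^{-3/2}.
$$

Next, \eqref{N2} and \eqref{F1} show that $\|F(t)\|_2\leq C\nu^{-1/10}$ for $t\geq t_1-1/2$. Since $\|F\|_\infty\leq C_0\|F\|_2^{1/3}\|F\|_{W^{1,4}}^{2/3}$, we get from \eqref{r2} that $\langle\|F\|_\infty\rangle_t\leq C\nu^{-1/30}$ for $t\geq t_1$. Using now the damping term in \eqref{dens}, we find
$$
\begin{aligned}
\|a(t)\|_R&\leq\|a(t_1)\|_R+\frac2\nu\int_{t_1}^te^{-\frac{A(t-s)}{R\nu}}\|F\|_\infty\,ds\\
&\leq C\nu^{-1/30}\leq\frac12 .
\end{aligned}
$$
This proves \eqref{boot}, and hence all the above estimates, on $(0,T_\star)$.

Suppose that $T_\star<\infty$. We argue on $[T_\star/2,T_\star)$, with constants that may depend on $\eps$ and $\nu$. The function $g:=1+\|\nabla F\|_4+\|\nabla\omega\|_4$ is square integrable in time, and it controls $\|F\|_\infty+\|\omega\|_\infty$. We have
\begin{equation}\label{log}
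\nu(\partial_t+u\cdot\nabla)\log\rho=-F-p\leq-F+A.
\end{equation}
So $\rho$ is bounded above. Then $p$ is bounded, and $\rho$ is bounded away from zero as well. Furthermore,
$$\|\nabla^2u\|_4\lesssim g+\|\nabla\rho\|_4,\qquad\frac d{dt}\|\nabla\rho\|_4\lesssim(1+\|\nabla u\|_\infty)\|\nabla\rho\|_4+g.$$
As in \cite{HLX}, we use the Beale-Kato-Majda inequality:
$$
\begin{aligned}
\|\nabla u\|_\infty&\lesssim(1+\|\omega\|_\infty+\|\theta\|_\infty)\log(e+\|\nabla^2u\|_4)\\
&\lesssim g\log(e+g)\log(e+\|\nabla\rho\|_4).
\end{aligned}
$$
Gronwall's lemma applied to $\log(e+\|\nabla\rho\|_4)$ bounds $\|\nabla\rho\|_4$. Then $\|\nabla^2u\|_2\lesssim\|\sqrt\rho\,\dot u\|_2+\|\nabla\rho\|_2$ is bounded too. This contradicts the continuation criterion, so $T_\star=\infty$.

\subsubsection*{Step 6. Passing to the limit}

We fix $\nu$ and restore the index $\eps$. On compact subintervals of $(0,\infty)$, the velocity $u^\eps$ is bounded in $L_\infty(W^{1,4})$ and $u^\eps_t$ is bounded in $L_2(L_2)$. Likewise $F^\eps$ is bounded in $L_2(W^{1,4})$ and, by \eqref{eq:F}, $F^\eps_t$ is bounded in $L_2(H^{-1})$. Along a subsequence, locally in time,
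\begin{itemize}
\item $u^\eps\to u$ uniformly, and $F^\eps\to F$ in $L_2(L_2)$;
\item $\rho^\eps(t)\rightharpoonup\rho(t)$ in $L_R$ for every $t$, and $p^\eps\rightharpoonup\bar p$ in $L_2(L_2)$.
\end{itemize}
The limit satisfies $\nu\dv u=F+\bar p$ and the continuity equation. By \cite{DL}, the latter holds in the renormalized sense, and $\rho$ is continuous in time with values in $L_2$.

We now use the compactness argument of Lions \cite{L}. For $0<s<t$,
$$
\Bigl[\int\rho^\eps\log\rho^\eps\Bigr]_s^t=-\frac1\nu\int_s^t\!\!\int\rho^\eps(F^\eps+p^\eps),\qquad
\Bigl[\int\rho\log\rho\Bigr]_s^t=-\frac1\nu\int_s^t\!\!\int\rho(F+\bar p).
$$
Since $P$ is increasing, $\liminf\iint\rho^\eps p^\eps\geq\iint\rho\bar p$. Hence
$$D(t):=\limsup_{\eps\to0}\int\rho^\eps\log\rho^\eps(t)-\int\rho\log\rho(t)$$
is nonincreasing. It is nonnegative by convexity. Moreover $D(s)\leq\sup_\eps\|a^\eps(s)\|_2^2\leq s$, because $\int\rho\log\rho\geq0$ and $\log\rho^\eps\leq a^\eps$. Thus $D\equiv0$. By strict convexity, $\rho^\eps(t)\to\rho(t)$ in $L_1$ for every $t>0$, hence in $L_q$ for all $q<R$.

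We may therefore pass to the limit in \eqref{CNS} for positive times. Near $t=0$, the functions $\rho^\eps u^\eps$, $\rho^\eps u^\eps\otimes u^\eps$, $\nabla u^\eps$ and $P(\rho^\eps)$ have $L_1$ norm at most $Ct^{-1/2}$, and $u_0^\eps\to u_0$ in $L_1$. So the weak formulation holds up to $t=0$, with the data \eqref{data}.

The stated bounds follow by lower semicontinuity. Finally, $\omega^\eps$ and $\theta^\eps=(F^\eps+p^\eps)/\nu$ converge strongly in $L_2(L_2)$ on compact subintervals of $(0,\infty)$; for $\omega^\eps$, this follows from \eqref{r2} and the uniform convergence of $u^\eps$. Hence \eqref{energy} passes to the limit as an equality. Theorem \ref{th:ex} is proved.

\subsubsection*{Step 7. Negative moments of the density}

For the smooth solutions, let $y:=\int(\rho^{-q}-2^q)_+$. On the set $\{\rho<1/2\}$, which has measure at most $4\|a\|_2^2\leq4\sigma$, we have $\nu\theta\leq F$. Therefore
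$$
\begin{aligned}
y'&=\int_{\{\rho<1/2\}}\bigl((q+1)(\rho^{-q}-2^q)+q2^q\bigr)\theta\\
&\leq\frac{q+1}\nu\|F\|_\infty\bigl(y+2^{q+2}\sigma\bigr).
\end{aligned}
$$
If $q\leq c\nu$ with $c$ small, and $\nu_0$ is large, then \eqref{r3} and Gronwall's lemma give
$$y(t)+2^{q+2}t\leq\tfrac32\bigl(y(t/2)+2^{q+2}t\bigr)\qquad\text{for }t\leq1.$$
Since $y$ vanishes near $t=0$, induction on dyadic intervals gives $y(t)\leq2^{q+3}t$ on $(0,1]$. For $t>1$, Gronwall's lemma again bounds $y(t)$ independently of $\eps$. Fatou's lemma yields the first part of Theorem \ref{th:cav}.

\subsubsection*{Step 8. Cavitation at an atom}

Let $\omega_0(\{z\})=\alpha\neq0$ and $\beta>0$. Set $\pi_0:=\log2/(16\pi^2)$, and let $X^\eps(t,y)$ be the flow of $u^\eps$.

\begin{lem}\label{l:core}
There is $\delta_0\in(0,1/2)$ such that, if $\nu\geq\max(\nu_0,1/\delta_0)$, $t\leq\delta_0$, $\eps\leq\delta_0\sqrt t$ and $|y-z|\leq\delta_0\sqrt t$, then
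\begin{equation}\label{core}
\int_t^{2t}F^\eps(s,X^\eps(s,y))\,ds\geq\frac{\alpha^2\pi_0\log2}{1+\beta}\cdot
\end{equation}
\end{lem}

\begin{proof}
Otherwise, \eqref{core} fails along sequences $\nu_k\to\infty$ and $t_k\to0$, with $\eps_k$ and $|y_k-z|$ both $o(\sqrt{t_k})$. Rescale as in Step 1, around $z$:
$$u_k(s,x):=\sqrt{t_k}\,u^{\eps_k}(t_ks,z+\sqrt{t_k}\,x),$$
and define $\omega_k,\bar\omega_k,\zeta_k,F_k,f_k$ and the trajectory $X_k$ accordingly. The tori exhaust $\R^2$. The bounds on $N$ and $F$ in \eqref{boot}, as well as \eqref{r1}--\eqref{r4}, \eqref{nash} and \eqref{zeta}, are invariant under this scaling. They hold for $s\leq1/t_k$, with $\sigma$ replaced by $s$.

Along a subsequence, $u_k\to v$ locally uniformly in $(0,\infty)\times\R^2$, with $\dv v=0$, $v(s)\in L_3$ and $|v|\leq Cs^{-1/2}$. Since $f_k$ and $\zeta_k$ tend to $0$, the function $w:=\curl v$ is the weak limit of $\bar\omega_k$ and solves $w_s+\dv(vw)=\Delta w$. It satisfies $\|w(s)\|_1\leq M$ and $\|w(s)\|_4\leq Cs^{-3/4}$. By Duhamel's formula, $w$ is then a mild solution in $\mathcal C((0,\infty);L_1\cap L_\infty)$. As $v(s)\in L_3$, it is given by the Biot-Savart law.

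For $\psi\in\mathcal C_c^\infty(\R^2)$, the equation for $\bar\omega_k$ gives
$$\Bigl|\int\bigl(\bar\omega_k(s)-\bar\omega_k(0)\bigr)\psi\Bigr|\leq C_\psi(\sqrt s+s).$$
Also $\int\bar\omega_k(0)\psi\to\alpha\psi(0)$, by dominated convergence with respect to $|\omega_0|$. So $w(s)\rightharpoonup\alpha\delta_0$ as $s\to0$, where $\delta_0$ denotes here the Dirac mass. By Lemma \ref{l:oseen}, $v$ is given by \eqref{oseen}.

Let $\bar F$ be a weak limit of $F_k$. By \eqref{boot}, $\bar F(s)\in L_2(\R^2)$ for almost every $s$. Passing to the limit in $\nabla F_k=\dot u_k+f_k-\nabla^\perp\omega_k$, we obtain
$$\nabla\bar F=v_s+v\cdot\nabla v-\Delta v=-|v|^2x/|x|^2.$$
Hence $\bar F(s,x)=\int_{|x|}^\infty|v|^2\,dr/r$. In particular,
$$
\bar F(s,0)=\frac{\alpha^2}{32\pi^2s}\int_0^\infty\frac{(1-e^{-\xi})^2}{\xi^2}\,d\xi=\frac{\alpha^2\pi_0}s\cdot
$$

We have $X_k(0)\to0$ and $|X_k'(s)|\leq Cs^{-1/2}$. So, along a further subsequence, $X_k$ converges uniformly on $[0,2]$ to a curve $X$ with $X(0)=0$ and $X'=v(s,X)$ for $s>0$. The Oseen flow preserves $|X|$, whence $X\equiv0$. By \eqref{r2} and Morrey's inequality,
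$$
\int_1^2\bigl|F_k(s,X_k(s))-(\eta_h*F_k)(s,0)\bigr|\,ds\leq C\bigl(h+\sup_{[1,2]}|X_k|\bigr)^{1/2}.
$$
Letting $k\to\infty$ and then $h\to0$, we see that $\int_1^2F_k(s,X_k(s))\,ds$ tends to $\alpha^2\pi_0\log2$. This integral is the left-hand side of \eqref{core}, so we have a contradiction.
\end{proof}

Fix $\nu\geq\max(\nu_0,1/\delta_0)$ such that $2\nu^{-3/2}\leq\delta_0^2$, and set
$$\kappa:=\frac{\alpha^2\pi_0}{(1+\beta)\nu}\cdot$$
Fix $t>0$. Let $r$ be so small that $t_r:=r^2/\delta_0^2<\min(t,\delta_0)$, and let $\eps\leq r$.

The flow $X^\eps(s,\cdot)$ maps Lebesgue measure to $\rho^\eps(s)\,dx$. By \eqref{boot},
$$
\int_{\{\rho^\eps(t_r)>2\}}\rho^\eps(t_r)\leq2\|a^\eps(t_r)\|_2^2\leq2\nu^{-3/2}t_r\leq r^2.
$$
Therefore $\rho^\eps(t_r,X^\eps(t_r,y))\leq2$ for all $y$ in a subset of $B(z,r)$ of measure at least $2r^2$.

For such $y$, we integrate \eqref{log} from $t_r$ to $t$. Lemma \ref{l:core} applies to every interval $[2^jt_r,2^{j+1}t_r]$ with $j\geq0$ and $2^{j+1}t_r\leq\min(t,\delta_0)$. On the remaining time interval, we use \eqref{r3} with $q=\infty$. This gives
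$$\rho^\eps(t,X^\eps(t,y))\leq C_tr^{2\kappa},$$
with $C_t$ independent of $r$ and $\eps$.

By \eqref{r1}, these particles lie in $B:=B(z,C\sqrt t)$ at time $t$; for $t\geq1$, we take $C$ such that $B=\T^2$. They carry a mass at least $2r^2$. Once $C_tr^{2\kappa}\leq1$, they thus fill a set of measure at least $2r^2$. Since $\rho^\eps(t)\to\rho(t)$ in measure, we conclude that for all small $r$,
$$
\bigl|\{x\in B:\ \rho(t,x)\leq2C_tr^{2\kappa}\}\bigr|\geq2r^2 .
$$
If $\rho(t)^{-q}$ were integrable on $B$, then $m^{-q}|B\cap\{\rho(t)\leq m\}|$ would tend to $0$ as $m\to0$. The last inequality excludes this when $q\geq1/\kappa$. Undoing the normalization $\mu=1$ completes the proof of Theorem \ref{th:cav}.

\section{Appendix}

We prove here the gradient estimate used in Step 3. Its point is that the exponent is strictly less than $1/2$, however large the drift. For a drift made of Oseen vortices, a related estimate is given in \cite[Section 4]{GG}. Our proof uses the classical method of moduli of continuity \cite{IL,AC}, which is the analytic form of coupling by reflection \cite{LR}.

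\begin{thm}\label{th:drift}
Let $B\geq1$ and $\delta:=\frac14e^{-8B^2}$. Let $b$ be a smooth vector field on $[0,t]\times\T^2$ with $|b(s,x)|\leq Bs^{-1/2}$. Then every smooth solution of $\phi_s+b\cdot\nabla\phi+\Delta\phi=0$ satisfies
$$
\|\nabla\phi(s)\|_\infty\leq\frac B\delta\Bigl(\frac ts\Bigr)^{1/2-\delta}\|\nabla\phi(t)\|_\infty\qquad\text{for }0<s\leq t.
$$
\end{thm}

\begin{proof}
We regard $\phi$ as a periodic function on $\R^2$, and assume that $\|\nabla\phi(t)\|_\infty\leq1$. The increasing function $g(\xi):=1-e^{-B\xi}+2\delta\xi$ satisfies, for $\xi\geq0$,
$$
4g''+\bigl(2B-\tfrac\xi2\bigr)g'+\delta g\leq-2B^2e^{-B\xi}+\delta(4B-\xi)+\delta g<0.
$$
Indeed, if $\xi\leq8B$, then $e^{-B\xi}\geq4\delta$ and $g\leq2$. If $\xi\geq8B$, then $4B-\xi\leq-\xi/2$ and $g\leq1+\xi/4<\xi/2$. Consequently, the function
$$\Omega(s,r):=\frac{\sqrt t}{2\delta}\Bigl(\frac st\Bigr)^\delta g\Bigl(\frac r{\sqrt s}\Bigr)$$
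satisfies $\Omega(t,r)\geq r$ and
\begin{equation}\label{super}
\Omega_s+2Bs^{-1/2}\Omega_r+4\Omega_{rr}<0 .
\end{equation}

Put $W(s,x,y):=\phi(s,x)-\phi(s,y)-\Omega(s,|x-y|)$. By periodicity and the growth of $\Omega$ in $r$, the supremum of $W$ over $(x,y)$ is attained and is continuous on $(0,t]$. It is nonpositive at time $t$. Suppose that it takes a value $k>0$. Let $s$ be the largest time at which it equals $k$, and let $(x,y)$ be a maximum point. Then $x\neq y$ and $W_s(s,x,y)\leq0$.

With $n:=(x-y)/|x-y|$, we have $\nabla\phi(x)=\nabla\phi(y)=\Omega_rn$. The second derivatives of $W$ in the directions $(n,-n)$ and $(n^\perp,n^\perp)$ are nonpositive, which gives $\Delta\phi(x)-\Delta\phi(y)\leq4\Omega_{rr}$. The equation for $\phi$ and \eqref{super} now yield
$$W_s\geq-2Bs^{-1/2}\Omega_r-4\Omega_{rr}-\Omega_s>0,$$
a contradiction. Hence $W\leq0$, and
$$\|\nabla\phi(s)\|_\infty\leq\Omega_r(s,0)\leq\frac B\delta\Bigl(\frac ts\Bigr)^{1/2-\delta}.\qedhere$$
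\end{proof}

\end{document}
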